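\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Minimal actions on spaces of orderings]{Finitely generated groups acting minimally on their spaces of left orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\begin{abstract}
We construct finitely generated left--orderable groups $G$ for which every orbit of the conjugation action on the space $LO(G)$ of left--invariant orderings is dense. This answers a question from Navas's 2018 ICM problem list. Moreover, every countable left--orderable group $Q$ embeds in such a group $G$ in such a way that every left--invariant ordering of $Q$ extends to $G$.
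\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this article we show that a finitely generated group can have a Cantor set of left--invariant orderings, any one of which can be approximated by conjugates of any other.

By an {\bf ordering} of a group $G$ we always mean a total ordering which is invariant under left multiplication. An ordering is determined by its {\bf positive cone} $P=\{g\mid g>1\}$. The positive cones form a compact subspace $LO(G)$ of $\{0,1\}^G$, called the {\bf space of orderings} (see \cite{S,DNR}). Its basic open sets are the sets $\{P\mid S\subset P\}$, where $S\subset G$ is finite. The group $G$ acts on $LO(G)$ by conjugation, and this action is {\bf minimal} if all of its orbits are dense. Thus minimality says that a finite set which is positive in one ordering has a positive conjugate in every ordering.

The conjugation action is a basic tool in the subject. Morris \cite{Mo} used it to prove that amenable left--orderable groups are locally indicable. For a nonabelian free group it has a dense orbit, by work of McCleary \cite{Mc}, Clay \cite{C} and Rivas \cite{R}, but it also has fixed points. Navas asked whether there is a finitely generated left--orderable group for which the action is minimal \cite[Question 6]{N}. To our knowledge, no nontrivial example was known. Our main result is the following:

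\begin{thm}\label{t:main}
Let $Q$ be a countable left--orderable group. There is a finitely generated left--orderable group $G$ containing $Q$ such that:
\begin{enumerate}
\item $LO(G)$ is a Cantor set on which $G$ acts minimally.
\item The restriction map $LO(G)\to LO(Q)$ is surjective.
\end{enumerate}
\end{thm}

One step of our construction resembles the method which Koberda \cite{K} used to show that the automorphism group of a finitely generated residually torsion--free nilpotent group acts faithfully on its space of orderings. He prescribes an ordering on one layer of the group and completes it lexicographically, choosing the orderings of the other layers independently. This freedom is the main obstacle to minimality: even if one controls the actions of a group on the line, the stabilizer of a point can still be ordered at will.

We put the same freedom to use. Given a finite set $S$ which is positive in some ordering, we insert that ordering as a lower layer beneath every point of a fixed action on the line. We then enlarge the group so that no ordering can avoid the new layer, and so every ordering makes some conjugate of $S$ positive. Repeating this for all $S$ gives minimality.

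The difficulty is to do this without adding generators. One of our generators will be a square root which is left undetermined on a small set. Each time we partly determine it, the new elements that we need become words in the old generators.

Sections \ref{s:line} and \ref{s:rigid} introduce a group of homeomorphisms and study its orderings. Section \ref{s:frames} states the inductive step, Section \ref{s:lex} proves it, and Section \ref{s:limit} deduces Theorem \ref{t:main}. We finish with some consequences, including the following:

\begin{cor}\label{c:many}
There are continuum many isomorphism classes of finitely generated left--orderable groups which act minimally on their spaces of orderings.
\end{cor}

\section{Acknowledgements}
Several ideas below are adapted from earlier work. The group $H$ of Section \ref{s:line} is a version, without piecewise linearity, of the groups of Hyde and Lodha \cite{HL}, and we describe it in the manner of Matte Bon and Triestino \cite{MT} and Le Boudec and Matte Bon \cite{LM}. Rigidity theorems for actions of related groups, in the spirit of our Section \ref{s:rigid}, are due to Brum, Matte Bon, Rivas and Triestino \cite{BMRT}. Lemma \ref{l:absorb} is an equivariant form of a classical argument of Lindenbaum and Tarski (see \cite{Ro}). Finitely generated limits of amalgams appear in the work of Dunwoody \cite{D} and Minasyan \cite{Mi}. The device of storing several elements in a single generator goes back to B.H. and H. Neumann \cite{NN}.

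We will quote three standard facts. Every element of $\Homeo_+[0,1]$ is a commutator, since it is conjugate to its square. The group of compactly supported homeomorphisms of $\bR$ is simple \cite{E}. Every ordering of a countable group is induced by a free orbit of an action on the line \cite{DNR}.

\section{Homeomorphisms of labelled lines}\label{s:line}
Let $D$ be the infinite dihedral group of maps $t\mapsto\pm t+n$ of $\bR$, with $n\in\bZ$. We view a bi--infinite word in the letters $\mathsf p^{\pm1},\mathsf q^{\pm1}$ as a labelling of the oriented intervals $[n,n+1]$, where reversing an interval inverts its label. In this way $D$ acts on such words. Put
\[v_0=\mathsf p,\qquad v_{n+1}=v_n\,\mathsf q\,v_n^{-1},\]
and let $X$ be the set of bi--infinite words all of whose finite subwords occur in some $v_n$.

\begin{lemma}
The space $X$ is a Cantor set on which $D$ acts freely and the translation subgroup acts minimally.
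\end{lemma}
\begin{proof}
Both $v_{n+1}$ and its inverse contain $v_n$ and $v_n^{-1}$. Every later $v_k$ consists of copies of $v_{n+1}^{\pm1}$ separated by single letters. Hence $X$ is nonempty, compact, $D$--invariant, and minimal under translations. Its words are reduced, so none is fixed by a reflection. If a nontrivial translation had a fixed point, then $X$ would be a single translation orbit, and some reflection would have a fixed point. So the action is free, and $X$ is infinite and has no isolated points.
\end{proof}

Let $Y=X\times\bR$ with the diagonal action of $D$. We call the sets $\{\xi\}\times\bR$ {\bf lines}. The space $Y$ is compact modulo translations, and a nonempty translation--invariant open set meets every line with bounded gaps.

A family of maps $(h_\xi)_{\xi\in X}$ defined on $\bR$ is {\bf locally constant} if the restriction of $h_\xi$ to each bounded interval is a locally constant function of $\xi$. Let $H$ be the group of maps
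\[h(\xi,t)=(\xi,h_\xi(t))\]
which commute with $D$, where $(h_\xi)$ is a locally constant family in $\Homeo_+(\bR)$. The {\bf displacement} $\Delta_h(\xi,t)=h_\xi(t)-t$ is continuous and translation--invariant, and reflections change its sign. The {\bf support} of $h$ is the open set $\{\Delta_h\neq0\}$. If $h\neq1$, then $\Delta_h$ takes both signs on every line, with bounded gaps. It follows that the components of the support are bounded intervals. It also follows that $H$ acts faithfully on each line, and is therefore left--orderable.

Let $T\subset X$ be a nonempty clopen set and $I$ a bounded open interval, and suppose that $T\times\overline I$ is disjoint from its other $D$--translates. We call the union $[T\times I]$ of the $D$--translates of $T\times I$ a {\bf box}, and we call its components {\bf plaques}. Since $D$ acts freely on $X$, every bounded open interval in a line is a plaque of some box. A locally constant map $T\to\Homeo_+(I)$ determines an element of $H$ supported in $[T\times I]$. If the map is constant, we call the element {\bf constant}.

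We write $\med$ for the median of three real numbers.

\begin{lemma}\label{l:frag}
Let $O_1,\ldots,O_k$ be translation--invariant open sets which cover $Y$. There is an $\epsilon>0$ such that every $g\in H$ with $|\Delta_g|\leq\epsilon$ is a product $c_1\cdots c_k$ in $H$, where $\{\Delta_{c_i}>0\}\subset O_i$ and each $c_1\cdots c_i$ lies pointwise between the identity and $g$.

In particular, given a cover of $Y$ by $D$--invariant open sets, $H$ is generated by elements supported in members of the cover.
\end{lemma}
\begin{proof}
Choose translation--invariant functions $f_i\geq0$ on $Y$ which vanish off $O_i$, are locally constant in $\xi$, are $1/(2k)$--Lipschitz in $t$, and have positive sum. These can be built from tent functions and indicator functions of clopen sets. Let $\epsilon$ be the minimum of the sum, and let $f_i^-$ be the composition of $f_i$ with a reflection. The formula
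\[(g_i)_\xi(t)=\med\Big(t-\sum_{l\leq i}f_l^-(\xi,t),\ g_\xi(t),\ t+\sum_{l\leq i}f_l(\xi,t)\Big)\]
defines elements of $H$, with $g_0=1$ and $g_k=g$. We can have $g_i>g_{i-1}$ only where $f_i>0$. So we may take $c_i=g_{i-1}^{-1}g_i$.

For the last claim, note that $H$ is closed under pointwise convex combinations. Hence every element is a product of elements of arbitrarily small displacement.
\end{proof}

\begin{lemma}\label{l:compress}
Let $[T\times I]$ be a box, let $J$ be an open interval with $\overline J\subset I$, and let $t_0\in J$. Put $B=[T\times J]$. There is a $\gamma\in H$ such that:
\begin{enumerate}
\item $\gamma$ fixes $T\times\{t_0\}$, and $\gamma(Y\setminus B)\subset B$.
\item There are $x\in J$, $y\in\partial I$ and a nonempty clopen set $T^*\subset T$ such that $\gamma_\xi(x)=y$ for all $\xi\in T^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $D$--translates of $T\times\{t_0\}$ cut the lines into segments of bounded length. Each segment consists of two end intervals lying in $B$ and a compact middle interval disjoint from $B$. This pattern is locally constant in $\xi$. By compactness and freeness, finitely many families of the form $(\textrm{clopen set})\times(\textrm{segment})$, on each of which the pattern is constant, contain exactly one segment from each $D$--orbit.

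On each family, let $\gamma$ be a fixed homeomorphism of the segment which pushes the middle interval into the left end interval. Extending equivariantly gives (1). The image of the right end interval covers the middle interval, and so contains an endpoint of the plaque of $[T\times I]$ in which that end interval lies. Equivariance and local constancy now give (2).
\end{proof}

\section{Orderings and points}\label{s:rigid}
The goal of this section is to show that every ordering of $H$ refines the comparison of its elements at some point of $Y$. A {\bf chain} is a totally ordered set, and actions on chains are always order--preserving. We will use two elementary observations about such actions.

\begin{lemma}\label{l:klein}
Let $g$ and $h$ be automorphisms of a chain.
\begin{enumerate}
\item If $g^2=h^2$, then $g$ and $h$ have the same fixed points, and they move every other point in the same direction.
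\item If $ghg^{-1}=h^{-1}$, then $h$ fixes every fixed point of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
An automorphism moves each point in the same direction as its square does. If $g$ fixes $x$, then $h$ and $ghg^{-1}$ move $x$ in the same direction.
\end{proof}

The {\bf completion} of an ordered group will mean its Dedekind completion together with two endpoints $\pm\infty$. The group acts on it by left multiplication. For $s,s'\in H$, write $s\sim s'$ if $s$ and $s'$ have the same sign in every ordering of $H$.

\begin{lemma}\label{l:step}
Suppose that $s\in H$ preserves each plaque of a box $[T\times I]$. Let $J$ be an open interval such that $\overline J\subset I$ and $s_\xi(\overline J)\cap\overline J=\emptyset$ for all $\xi\in T$. If $c\in H$ is supported in $[T\times J]$, then $s\sim sc$.
\end{lemma}
\begin{proof}
If a homeomorphism $\phi$ of $I$ is supported in an interval whose images under the powers of $g$ are disjoint, put
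\[\phi^{[g]}=\prod_{n\in\bZ}g^n\phi^{(-1)^n}g^{-n}.\]
Conjugation by $g$ inverts $\phi^{[g]}$.

Partition $T$ into finitely many clopen sets on which the restrictions of $s_\xi$ and $c_\xi$ to $I$ are constant, and make the following choices on each. Take intervals $J\Subset J_1\Subset J_2\Subset I$ such that $s$ moves $\overline{J_2}$ off itself. Take $d_0$ supported in $J_2$ and moving $\overline{J_1}$ off itself, and $e_0$ supported in $J_1$ and moving $\overline J$ off itself. Write $c=[\phi,\psi]$ with $\phi$ and $\psi$ supported in $J$. We obtain elements
\[d=d_0^{[s]},\qquad e=e_0^{[d]},\qquad \phi^{[d]},\qquad \psi^{[e]}\]
of $H$ supported in $[T\times I]$. The element $\phi^{[d]}$ agrees with $\phi$ on $J_1$, while $\psi^{[e]}$ is supported in $J_1$ and agrees with $\psi$ on $J$. Therefore $c=[\phi^{[d]},\psi^{[e]}]$.

Fix an ordering of $H$. The infimum and supremum of $\langle d\rangle$ in the completion are fixed by $d$. By Lemma \ref{l:klein} they are fixed by $e$ and $\phi^{[d]}$, then by $\psi^{[e]}$, and hence by $c$. So $d^k<c<d^n$ for some integers $k,n$, and $sd^k<sc<sd^n$. Both $sd^k$ and $sd^n$ have square $s^2$, so they have the same sign as $s$.
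\end{proof}

\begin{lemma}\label{l:sign}
Let $s,b\in H$ and $\epsilon>0$. Suppose that $\Delta_s$ and $\Delta_b$ have the same sign at each point, and are equal wherever $|\Delta_s|\leq\epsilon$. Then $s\sim b$.
\end{lemma}
\begin{proof}
Let $Z=\{|\Delta_s|\geq\epsilon\}$ and $Z'=\{|\Delta_s|\geq\epsilon/2\}$. Let $\eta>0$ be a lower bound for $|\Delta_s|$ and $|\Delta_b|$ on $Z'$. Cover $Z$ by finitely many boxes $[T\times J]\subset Z'$ such that $J$ is shorter than $\eta$ and $\overline J\subset I$, where $[T\times I]$ is a box whose plaques are components of the support of $s$. Lemma \ref{l:step} applies to each of these boxes and to any element of $H$ which lies pointwise between $s$ and $b$.

Put $s_\tau=(1-\tau)s+\tau b$ for $0\leq\tau\leq1$. When $\tau'$ is close to $\tau$, Lemma \ref{l:frag} factors $s_\tau^{-1}s_{\tau'}$ as $c_1\cdots c_k$, using the cover formed by these boxes and $Y\setminus Z$. All of the factors fix $Y\setminus Z$ pointwise, so the one supported there is trivial. Each $s_\tau c_1\cdots c_i$ lies between $s_\tau$ and $s_{\tau'}$. Repeated use of Lemma \ref{l:step} gives $s_\tau\sim s_{\tau'}$, and hence $s_0\sim s_1$.
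\end{proof}

\begin{prop}\label{p:inconsistent}
Let $s_1,\ldots,s_k\in H$, and suppose that every point of $Y$ is moved to the left by some $s_i$. Then no ordering of $H$ makes all of the $s_i$ positive.
\end{prop}
\begin{proof}
Applying a reflection shows that every point is also moved to the right by some $s_i$. So the sets $O_i=\{\Delta_{s_i}>2\eta\}$ cover $Y$ for some $\eta>0$. For $0<\epsilon<\eta$, define $a_i\in H$ by
\[(a_i)_\xi(t)=\med\big(t-\epsilon,\ (s_i)_\xi(t),\ t+\epsilon\big).\]
If $\epsilon$ is small, Lemma \ref{l:frag} gives $(a_1\cdots a_k)^{-1}=c_1\cdots c_k$ with $\{\Delta_{c_i}>0\}\subset O_i$. Put
\[\tilde c_i=(a_{i+1}\cdots a_k)\,c_i\,(a_{i+1}\cdots a_k)^{-1},\qquad b_i=a_i\tilde c_i.\]
Then $b_1\cdots b_k=a_1\cdots a_kc_1\cdots c_k=1$.

The conjugating elements move points by at most $k\epsilon$. So for small $\epsilon$, the element $\tilde c_i$ moves points to the right only where $\Delta_{s_i}>\eta$. By reflection, it moves points to the left only where $\Delta_{s_i}<-\eta$. Thus $\Delta_{b_i}$ and $\Delta_{s_i}$ have the same sign at each point, and they are equal where $|\Delta_{s_i}|\leq\epsilon$. By Lemma \ref{l:sign} we have $b_i\sim s_i$, and the $b_i$ cannot all be positive.
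\end{proof}

Call a subgroup $A<H$ {\bf rigid} if for every ordering of $A$, there is a point of $Y$ at which $\Delta_a\geq0$ for all positive $a\in A$. Say that $A$ is {\bf adapted} to a box $[T\times I]$ if the following holds: whenever $a\in A$ preserves each plaque of the box and $T'\subset T$ is clopen, the element equal to $a$ on $[T'\times I]$ and to the identity elsewhere lies in $A$.

\begin{lemma}\label{l:hull}
Every countable subgroup of $H$ lies in a countable rigid subgroup which is adapted to a given box.
\end{lemma}
\begin{proof}
Let $S$ be a finite set as in Proposition \ref{p:inconsistent}. By compactness, there is a finitely generated subgroup $H_S<H$ containing $S$, no ordering of which makes $S$ positive. Close up the given subgroup under the group operations, the required restrictions, and the operation $S\mapsto H_S$. The result is a countable group $A$. For any ordering of $A$, the closed translation--invariant sets $\{\Delta_a\geq0\}$ with $a>1$ have the finite intersection property. So they have a common point.
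\end{proof}

\begin{lemma}\label{l:proj}
Let $A<H$ be rigid, and suppose that each of its orbits is dense in its line. Let $G$ be an ordered group containing $A$, with completion $\Omega$. Then there are a point $\xi\in X$ and a nondecreasing surjection $\pi:\Omega\to[-\infty,\infty]$ such that $\pi(1)$ is finite and
\[\pi(a\omega)=a_\xi(\pi(\omega))\qquad(a\in A,\ \omega\in\Omega).\]
Each fiber $\Omega_t=\pi^{-1}(t)$ with $t\in\bR$ has a least and a greatest element. Every nonempty translation--invariant open subset of $Y$ contains $(\xi,\pi(a))$ for some $a\in A$.
\end{lemma}
\begin{proof}
Rigidity gives a point $(\xi,t_0)$ for which $a\mapsto a_\xi(t_0)$ is nondecreasing on $A$. Extend this map by
\[\pi(\omega)=\sup\{a_\xi(t_0)\mid a\in A,\ a\leq\omega\}.\]
The map $\pi$ is nondecreasing and equivariant, and its image is dense. Density shows that $\sup\{\omega\mid\pi(\omega)<t\}$ maps to $t$, so it is the least element of $\Omega_t$. The greatest element is found in the same way. The last claim holds because the open set meets the line of $\xi$.
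\end{proof}

\section{Square roots and frames}\label{s:frames}
Let $U=[T\times I]$ be a box. Let $w$ be a constant element supported in $U$ which moves every point of $I$ to the right, and put $z=w^2$. We fix a homeomorphism $I\cong\bR$ under which $z$ becomes $t\mapsto t+10$. From now on, numerals denoting points of $I$ refer to this coordinate.

For an integer $m\geq0$, an {\bf $m$--kit} for $(U,w)$ consists of a partition $T=T_1\sqcup\cdots\sqcup T_{m+3}$ into nonempty clopen sets, together with the following finitely many elements of $H$:
\begin{enumerate}
\item The constant elements $\alpha_i,\beta_i$ supported in $[T_i\times I]$ which act on $I$ by $t\mapsto t+1$ and $t\mapsto2t$.
\item Elements $\gamma_i$ given by Lemma \ref{l:compress} for $B_i=[T_i\times(-1,1)]$ and $t_0=0$. We write $x_i$, $y_i$ and $T_i^*$ for the data in part (2) of that lemma.
\item Elements $\gamma_i^*$ given by the same lemma for $B_i^*=[T_i^*\times(-1,1)]$.
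\item Generators of a group each of whose orbits is dense in its line.
\end{enumerate}
Kits exist. For (4), cover $Y$ by finitely many boxes and take a pair of elements as in (1) on each.

An {\bf $m$--frame} is a tuple $(A,U,w,N)$ of the following kind. The pair $(U,w)$ is as above, and $A<H$ is a countable rigid group which contains $w$ and is adapted to $U$. Put
\[K=\{a\in A\mid a \textrm{ fixes } U \textrm{ pointwise}\},\qquad M=\langle A,r\mid r^2=z,\ [r,K]=1\rangle.\]
Sending $r$ to $w$ defines a retraction $M\to A$, so $A$ is a subgroup of $M$. Finally, $N$ is a subgroup of $M$ which contains an element of the coset $Kr$, and such that $N\cap A$ contains an $m$--kit for $(U,w)$.

The subgroup $N$ will record which elements are already words in our fixed finite generating set. An {\bf ordered representation} of the frame is a homomorphism from $M$ to an ordered group which is injective on $A$. Lemma \ref{l:proj} applies to any such representation. The relation $r^2=z$ then confines $r$ to $U$:

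\begin{lemma}\label{l:confine}
Let $\xi$, $\Omega$ and $\pi$ come from an ordered representation. If $(\xi,t)\notin U$, then $r$ preserves $\Omega_t$. If $\{\xi\}\times J$ is a plaque of $U$, then $r$ preserves $\Omega_J=\pi^{-1}(J)$.
\end{lemma}
\begin{proof}
In the first case $z$ fixes the two endpoints of $\Omega_t$, and so does $r$ by Lemma \ref{l:klein}. For the second claim, apply this to the endpoints of $J$.
\end{proof}

We can now state the inductive step.

\begin{prop}\label{p:step}
Let $(A,U,w,N)$ be an $m$--frame, let $\Phi\subset A$ be finite, and let $m'\geq0$. Let $S$ be a finite set of words in $A\cup\{r^{\pm1}\}$ with at most $m$ occurrences of $r^{\pm1}$ in total, and suppose that $S$ is positive in some ordered representation. Then there are an $m'$--frame $(A',U',w',N')$ and a homomorphism $j:M\to M'$ such that:
\begin{enumerate}
\item $j$ embeds $A$ in $A'$, and $j(r)\in A'r'$.
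\item $j(N)=N'$, and $j(\Phi)\subset N'$.
\item For every ordered representation of the new frame, there is an $a\in A'$ such that $a^{-1}j(s)a$ is positive for all $s\in S$.
\end{enumerate}
\end{prop}

\section{Lexicographic extensions}\label{s:lex}
In this section we prove Proposition \ref{p:step}. Fix an ordered representation in which $S$ is positive, and let $\xi_0$, $\Omega$ and $\pi$ be given by Lemma \ref{l:proj}. Thus $M$ acts on $\Omega$.

Apply the letters of each word of $S$ one at a time, starting from $1\in\Omega$. We call the finitely many points obtained, including $1$, the {\bf visited points}. By Lemma \ref{l:confine}, $\pi$ is finite at each of them. Call a plaque of $U$ {\bf marked} if it contains $(\xi_0,\pi(\omega))$ for a visited point $\omega$ to which a letter $r^{\pm1}$ is applied. There are at most $m$ marked plaques. They are $D$--translates of plaques $\{\eta\}\times I$, and the points $\eta\in T$ which occur are distinct because $D$ acts freely on $X$. After renumbering, none of these points lies in $T_1\cup T_2\cup T_3$.

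We will replace each point of $Y$ by a chain $\Psi$ and then choose a suitable square root of $z$ on the resulting space.

\subsection{The lower layer}
Let $L<A$ be the pointwise stabilizer of the set of endpoints of plaques of $U$. Well--order these endpoints, and compare two cosets in $A/L$ by their values at the first endpoint at which they differ. This makes $A/L$ a chain on which $A$ acts, and $M$ acts on it through the retraction $g\mapsto\bar g$ onto $A$. Since $A$ is adapted to $U$, there are homomorphisms
\[\pr_0,\pr_1,\pr_2:L\to A\]
which restrict an element to $Y\setminus U$, to $[T_1\times I]$ and to $[T_2\times I]$ respectively, and extend it by the identity.

Write $+$ for the ordered sum of chains, and form the alphabet
\[\Sigma=\Sigma_0+\Sigma_0^{op},\qquad \Sigma_0=\Omega+[0,1]+(A/L)_0+(A/L)_1+(A/L)_2.\]
Here $M$ acts trivially on $[0,1]$, and each $(A/L)_i$ is a copy of $A/L$ whose base coset we denote by $L_i$. Choose coset representatives $a_x$ with $a_L=1$. For $g\in M$ and a letter $x\in\Sigma_0$, define
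\[g|_x=\begin{cases} g & \textrm{if } x\in\Omega+[0,1],\\ \pr_i(a_{gx}^{-1}\,\bar g\,a_x) & \textrm{if } x\in(A/L)_i.\end{cases}\]
Use the same action and the same formula on $\Sigma_0^{op}$. Then $(gh)|_x=g|_{hx}\,h|_x$. Hence the recursion
\[g(x,\psi)=(gx,\ g|_x\psi)\]
defines an action of $M$ on the lexicographically ordered chain $\Psi=\Sigma^{\bN}$. Exchanging $\Sigma_0$ and $\Sigma_0^{op}$ in each coordinate gives an order--reversing involution of $\Psi$ which commutes with $M$.

The sets $\Omega\times\Psi$ and $[0,1]\times\Psi$ are convex subsets of $\Psi$ on which $M$ acts diagonally. The first and last letters of $\Sigma$ give an initial and a final segment of $\Psi$, each equivariantly isomorphic to $\Psi$. The sequence $\psi_*=(0,0,\ldots)$ is fixed by $M$ and lies in neither segment. An element $g\in L$ acts on $\{L_i\}\times\Psi$ as $\pr_i(g)$ acts on $\Psi$.

\begin{lemma}\label{l:absorb}
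Fix a subgroup of $M$, and let all isomorphisms be equivariant for this subgroup. Suppose that $Z\subset\Psi$ is an invariant convex set which has an initial segment and a final segment isomorphic to $\Psi$. Then $Z\cong\Psi$. In particular, $\Psi+\Psi\cong\Psi$.
\end{lemma}
\begin{proof}
Write $\Psi=P+Z+P'$. Since $Z$ begins with a copy of $\Psi$, we have $\Psi\cong P+\Psi+R$ for some $R$. Iterating this shows that $\Psi$ begins with $P+P+\cdots$. Hence $P+\Psi\cong\Psi$, and so $P+Z\cong Z$. Symmetrically, $Z+P'\cong Z$. Thus $\Psi\cong Z$. For the last claim, use the adjacent letters $\infty\in\Omega$ and $0\in[0,1]$.
\end{proof}

Order $E=\bR\times\Psi$ lexicographically. The group $D$ acts on $E$, with reflections acting on $\Psi$ by the involution. Define maps of $X\times E$ by
\[\theta(a)(\xi,t,\psi)=(\xi,a_\xi(t),a\psi)\quad(a\in A),\qquad \rho_0(\xi,t,\psi)=(\xi,w_\xi(t),r\psi).\]
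These commute with $D$. The map $\rho_0$ is a square root of $\theta(z)$ which commutes with $\theta(K)$. When no confusion can result, we omit $\theta$.

\subsection{Square roots on a plaque}
By a {\bf root} on a chain on which $\langle K,z\rangle$ acts, we mean an automorphism which commutes with $K$ and has square $z$. For $\omega\in\Omega$ with $\pi(\omega)$ finite, put
\[\hat\omega=(\pi(\omega),(\omega,\psi_*))\in E.\]
The map $\omega\mapsto\hat\omega$ is strictly increasing, and it is $A$--equivariant for the action on $\{\xi_0\}\times E$. The next lemma reproduces the given ordered representation on a plaque.

\begin{lemma}\label{l:transplant}
Let $\{\xi_0\}\times J$ be a plaque of $U$. There is a root on $J\times\Psi$ which sends $\hat\omega$ to $\widehat{r\omega}$ for all $\omega\in\Omega_J$.
\end{lemma}
\begin{proof}
Let $t\in J$. Then $K$ preserves $\Omega_t$ and fixes its endpoints. Write $\Psi=P+(\Omega_t\times\Psi)+P'$. Let $\Psi_-$ be the set of sequences which begin with $\min\Omega_t$ followed by the first letter of $\Sigma$. Define $\Psi_+$ similarly, using $\max\Omega_t$ and the last letter. These are disjoint initial and final segments of $\Omega_t\times\Psi$, and neither contains a point of the form $(\omega,\psi_*)$.

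Lemma \ref{l:absorb} gives $K$--isomorphisms $P+\Psi_-\cong\Psi_-$ and $\Psi_++P'\cong\Psi_+$. Using the identity in between, we obtain a $K$--isomorphism
\[\kappa_t:\Psi\to\Omega_t\times\Psi\]
which fixes $(\omega,\psi_*)$ for each $\omega\in\Omega_t$.

Choose $\kappa_t$ in this way for $t$ in a fundamental domain for $z$ on $J$, and extend the choice by $\kappa_{zt}=z\kappa_tz^{-1}$. Since $z$ commutes with $K$, these maps form a $\langle K,z\rangle$--isomorphism $\kappa:J\times\Psi\to\Omega_J\times\Psi$ with $\kappa(\hat\omega)=(\omega,\psi_*)$. By Lemma \ref{l:confine}, $r$ acts on $\Omega_J\times\Psi$. The required root is $\kappa^{-1}r\kappa$.
\end{proof}

We will also need roots which send a whole interval into the lower layer.

\begin{lemma}\label{l:sink}
Let $\Psi'\subset\Psi$ be a $K$--invariant convex set which is $K$--isomorphic to $\Psi$, and let $t\in(4,6)\subset I$. There is a root on $I\times\Psi$ which maps $(-1,1)\times\Psi$ into $\{t\}\times\Psi'$.
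\end{lemma}
\begin{proof}
All isomorphisms here are $K$--equivariant. Cut each of $\{-1\}\times\Psi$ and $\{1\}\times\Psi$ into two copies of $\Psi$, and cut $\{t\}\times\Psi'$ into three. Cut $\{9\}\times\Psi$ at the image under $z$ of the first cut. These five cuts bound four consecutive convex sets $P_1,\ldots,P_4$, whose union is a fundamental domain for $z$. We have $(-1,1)\times\Psi\subset P_1$ and $P_3\subset\{t\}\times\Psi'$.

Each $P_i$ begins and ends with a copy of $\Psi$. It is also convex in $[-1,9]\times\Psi$, which is isomorphic to the convex subset $[0,1]\times\Psi$ of $\Psi$. So $P_i\cong\Psi$ by Lemma \ref{l:absorb}. Choose an isomorphism $f:P_1+P_2\to P_3+P_4$ with $f(P_1)=P_3$. Define the root to be $f$ on $P_1+P_2$ and $zf^{-1}$ on $P_3+P_4$, and extend it so as to commute with $z$.
\end{proof}

We apply this lemma to two sets. By minimality, the line of $\xi_0$ contains plaques $I_1$ of $[T_1\times I]$ and $I_2$ of $[T_2\times I]$ which come from $T_1\times I$ and $T_2\times I$ by translations. Let $\omega_0$ be the least element of the fiber of $\pi$ over the point of $I_1$ with coordinate $0$. Put
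\[\delta=\gamma_1\alpha_1^{-5},\qquad \Psi_1=\delta^{-1}(\{L_1\}\times\{\omega_0\}\times\Psi),\qquad \Psi_2=\{L_0\}\times\Psi.\]
Since $\pr_0$ is the identity on $K$, the set $\Psi_2$ satisfies the hypothesis of Lemma \ref{l:sink}.

So does $\Psi_1$. Indeed, the group $\delta K\delta^{-1}=\gamma_1K\gamma_1^{-1}$ is supported in $B_1$, so it lies in $L$ and $\pr_1$ is the identity on it. It fixes $T_1\times\{0\}$, and hence it fixes $\omega_0$. Therefore $\psi\mapsto\delta^{-1}(L_1,\omega_0,\delta\psi)$ is a $K$--isomorphism from $\Psi$ to $\Psi_1$.

The action of $\langle K,z\rangle$ on $\{\xi\}\times I\times\Psi$ is the same for all $\xi\in T$. We may therefore replace $\rho_0$ by any chosen root over a clopen subset of $T$, and extend the change $D$--equivariantly. Let $\rho$ be the result of the following changes, which are made over disjoint clopen sets.
\begin{enumerate}
\item[(a)] For each marked plaque, take the root from Lemma \ref{l:transplant}, carry it by an element of $D$ to the corresponding $\{\eta\}\times I\times\Psi$, and use it over a small clopen neighborhood of $\eta$.
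\item[(b)] Over $T_1^*$, use a root which maps $(-1,1)\times\Psi$ into $\{x_1+5\}\times\Psi_1$.
\item[(c)] Over $T_2$, use a root which maps $(-1,1)\times\Psi$ into $\{5\}\times\Psi_2$.
\end{enumerate}

For a word $s$ in $A\cup\{r^{\pm1}\}$, let $s^\rho$ denote its value under $a\mapsto\theta(a)$ and $r\mapsto\rho$. If $(\xi_0,\pi(\omega))\notin U$, then $\rho$ sends $\hat\omega$ to $\widehat{r\omega}$ by Lemma \ref{l:confine} and the formula for $\rho_0$. Together with (a), this shows that for $s\in S$, the letters of $s^\rho$ move $\hat1$ through the points $\hat\omega$ with $\omega$ visited. In particular,
\begin{equation}\label{e:positive}
(s^\rho)_{\xi_0}(\hat1)=\widehat{s\cdot1}>\hat1\qquad(s\in S).
\end{equation}

Finally, consider the convex sets
\[W_i=\{y_1\}\times\{L_i\}\times\Omega_{I_i}\times\Psi\subset E\qquad(i=1,2).\]
They are disjoint, and they contain no point $\hat\omega$. Since $y_1\in\partial I$, the following statements hold on $\{\xi\}\times W_i$ for every $\xi\in T$. The group $K$ and the element $\alpha_3$ act trivially, because $\pr_i$ kills them. The element $z$ moves every point to the right, and its orbits are unbounded in $W_i$ in both directions. The map $\rho$ agrees with $\rho_0$, preserves $W_i$, and does not depend on $\xi$.

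\subsection{Returning to the line}
For each $e\in E$, each of the maps $\theta(a)_\xi$ and $\rho_\xi^{\pm1}$ takes finitely many values at $e$ as $\xi$ varies. So there is a countable set $E_0\subset E$ which is invariant under all of these maps and under $D$. We choose it to contain $\hat1$, to meet $W_1$ and $W_2$, and to have dense projection to $\bR$.

The lexicographic product $E_0\times\bQ$ is a countable dense chain without endpoints, so its Dedekind completion is a copy of the real line. Let $\theta(A)$, $\rho$ and the translations act trivially on the factor $\bQ$, and let reflections act on it by $-1$. The resulting action of $D$ on the new line is conjugate to the standard one, since the translation orbits are unbounded and the reflections reverse the order. We identify the new line with $\bR$ accordingly.

Now $\rho$ is an element of $H$ and $\theta$ is a homomorphism $A\to H$. Projection to the first coordinate of $E$ extends to a continuous surjection
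\[\nu:Y\to Y\]
which is nondecreasing on each line, commutes with $D$, and satisfies $\nu\circ\theta(a)=a\circ\nu$. In particular, $\theta$ is injective.

A convex set $V\subset E$ which meets $E_0$ determines an open interval in the new line, namely the convex hull of $(V\cap E_0)\times\bQ$. We denote this interval by $V$ as well. This correspondence is equivariant, and it respects inclusion, disjointness and being fixed pointwise. For an open interval $J$, the set $J\times\Psi$ becomes $\nu^{-1}(J)$. The sets $[T\times W_1]$ and $[T\times W_2]$ are disjoint boxes, and they are disjoint from $\nu^{-1}(U)$.

Define
\[U'=[T\times W_2],\]
and let $w'\in H$ agree with $\rho$ on $U'$ and with the identity elsewhere. It is a constant element which moves every point of $W_2$ to the right. Let $\Phi'$ be the union of $\theta(\Phi)$ and an $m'$--kit for $(U',w')$.

\subsection{Recovering the new elements}
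Choose $k_0\in K$ with $k_0r\in N$, and put $\sigma=\theta(k_0)\rho$. We make one more change to $\rho$, in order to express $\Phi'$ in terms of $N$.

\begin{lemma}\label{l:generate}
One can change $\rho$ on $[T_1^*\times W_1]$, keeping it a square root of $\theta(z)$ in $H$ which commutes with $\theta(K)$, so that the following holds. Let $\Gamma<H$ contain $\theta(N\cap A)$, and suppose that $\sigma h\sigma^{-1}$ and $\sigma^{-1}h\sigma$ lie in $\Gamma$ whenever $h\in\Gamma$ fixes $U'$ pointwise. Then $\Phi'\subset\Gamma$.
\end{lemma}
\begin{proof}
We first make some constructions which do not depend on the change. Since $k_0$ preserves $\Psi_1$ and $\delta_\xi(x_1+5)=y_1$ for $\xi\in T_1^*$, choice (b) shows that
\[\tau=\theta(\delta)\sigma\quad\textrm{maps}\quad\nu^{-1}(B_1^*)\quad\textrm{into}\quad[T_1^*\times C],\]
where $C=\{y_1\}\times\{L_1\}\times\{\omega_0\}\times\Psi$ is a relatively compact subinterval of $W_1$. Both $\nu^{-1}(B_1^*)$ and its image under $\sigma$ lie in $\nu^{-1}(U)$, and so miss $U'$. Therefore
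\begin{equation}\label{e:transport}
h\in\Gamma\iff\tau h\tau^{-1}\in\Gamma\qquad\textrm{for $h\in H$ supported in $\nu^{-1}(B_1^*)$.}
\end{equation}

Next we find a nontrivial element of $\Gamma$ with small support. The element $\theta(\alpha_3)$ fixes $U'$ pointwise, so
\[e_0=\sigma^{-1}\theta(\alpha_3)\sigma\]
is a nontrivial element of $\Gamma$. Since $\theta(\alpha_3)$ also fixes $[T\times W_1]$ pointwise, $e_0$ does not depend on the change. Moreover $\alpha_3$ fixes $T_2\times I$ pointwise and $\pr_0(\alpha_3)=1$, so $\theta(\alpha_3)$ fixes $T_2\times(\{5\}\times\Psi_2)$ pointwise. By choice (c), $e_0$ is the identity on $\nu^{-1}(B_2)$.

Now $\gamma_2(B_1^*)\subset B_2$, so $\gamma_1^*\gamma_2^{-1}$ maps $Y\setminus B_2$ into $B_1^*$. Conjugate $e_0$ by $\theta(\gamma_1^*\gamma_2^{-1})$ and then by $\tau$. By \eqref{e:transport}, we obtain a nontrivial element $e\in\Gamma$ supported in $[T_1^*\times C]$. Let $V\subset T_1^*$ be a nonempty clopen set such that $e_\xi$ is nontrivial on $C$ for all $\xi\in V$.

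By part (4) of the kit, the images of $[V\times(-1,1)]$ under $N\cap A$ cover $Y$. Hence the images of $\nu^{-1}[V\times(-1,1)]$ under $\theta(N\cap A)$ cover $Y$. By Lemma \ref{l:frag} and \eqref{e:transport}, it is enough to ensure that $\Gamma$ contains a certain finite set of elements $f$ supported in $[V\times C]$.

Partition $V$ into clopen sets over which $e$ and these elements are constant. For each part $V'$, the constant elements with compact support in $[V'\times W_1]$ form a simple group, which is normalized and not centralized by $e$. This group is therefore generated by the commutators of its elements with $e$. It follows that the elements $f$ lie in the group generated by finitely many conjugates
\[c_1ec_1^{-1},\ldots,c_nec_n^{-1},\]
where the $c_l\in H$ are supported in $[T_1^*\times C']$ for some relatively compact subinterval $C'\supset C$ of $W_1$.

We now make the change. Over $T_1^*$, the group $\langle\alpha_1,\beta_1,z\rangle$ acts on $W_1$ independently of $\xi$, and $\pi$ induces an equivariant nondecreasing surjection $W_1\to I_1$. Choose points $p,q\in W_1$ over the coordinates $0$ and $5$, so that $zp$ lies over $10$. The group $\langle\alpha_1,\beta_1\rangle$ can move any compact subinterval of $I_1$ into any nonempty open one. So there are elements $\lambda_l,\mu_l\in\theta\langle\alpha_1,\beta_1\rangle$ with
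\[p<\lambda_1\overline{C'}<\cdots<\lambda_n\overline{C'}<q<\mu_1\overline{C'}<\cdots<\mu_n\overline{C'}<zp.\]
Over $T_1^*$, redefine $\rho$ on $[p,q]$ to be a homeomorphism onto $[q,zp]$ which is locally constant in $\xi$ and equals $\mu_lc_l\lambda_l^{-1}$ on each $\lambda_lC'$. Extend it to a square root of $z$ on $W_1$ as in Lemma \ref{l:sink}, and then $D$--equivariantly. The new $\rho$ commutes with $\theta(K)$, and it agrees with $\sigma$ on this box, because $K$ acts trivially there.

The element $\lambda_le\lambda_l^{-1}$ lies in $\Gamma$ and fixes $U'$ pointwise. Hence $\Gamma$ contains
\[\mu_l^{-1}\sigma(\lambda_le\lambda_l^{-1})\sigma^{-1}\mu_l=c_lec_l^{-1}\]
for each $l$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Change $\rho$ as in Lemma \ref{l:generate}. This affects neither $w'$ nor \eqref{e:positive}. By Lemma \ref{l:hull}, there is a countable rigid group $A'$ which is adapted to $U'$ and contains $\theta(A)$, $\rho$ and $w'$. Form $K'$ and $M'=\langle A',r'\rangle$ as in the definition of a frame.

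Put $u=\rho(w')^{-1}$. Then $u$ and $\theta(K)$ lie in $K'$, which commutes with both $w'$ and $r'$. It follows that $ur'$ commutes with $\theta(K)$, and that
\[(ur')^2=u^2(w')^2=\rho^2=\theta(z).\]
So there is a homomorphism $j:M\to M'$ with $j|_A=\theta$ and $j(r)=ur'$. This gives (1).

Let $N'=j(N)$. It contains $j(k_0r)=\theta(k_0)ur'$, which lies in $K'r'$. Conjugation by this element agrees on $K'$ with conjugation by $\sigma=\theta(k_0)uw'$. Lemma \ref{l:generate} therefore applies to $\Gamma=N'\cap A'$, and gives $\Phi'\subset N'\cap A'$. Thus $(A',U',w',N')$ is an $m'$--frame, and (2) holds.

For (3), let $O$ be the set of points of $Y$ with the following property: for every $s\in S$, the element $s^\rho$ moves the point to the right, and the point stays outside the closure of $U'$ as the letters of $s^\rho$ are applied. The set $O$ is open and translation--invariant. It contains the point $(\hat1,0)\in E_0\times\bQ$ in the line of $\xi_0$. This follows from \eqref{e:positive}, since no $D$--translate of $W_2$ contains a point $\hat\omega$.

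Take any ordered representation of the new frame, with associated $\xi'$ and $\pi'$. By Lemma \ref{l:proj}, there is an $a\in A'$ with $(\xi',\pi'(a))\in O$. By Lemma \ref{l:confine}, whenever $(\xi',\pi'(\omega))\in Y\setminus U'$ we have
\[\pi'(j(r)^{\pm1}\omega)=u^{\pm1}_{\xi'}(\pi'(\omega))=\rho^{\pm1}_{\xi'}(\pi'(\omega)).\]
Applying the letters of $s\in S$ one at a time gives
\[\pi'(j(s)a)=(s^\rho)_{\xi'}(\pi'(a))>\pi'(a).\]
Hence $j(s)a>a$, and $a^{-1}j(s)a$ is positive.
\end{proof}

\section{Passing to the limit}\label{s:limit}
\begin{proof}[Proof of Theorem \ref{t:main}]
Every ordering of $Q$ extends to $Q\times\bZ^2$. Replacing $Q$ by this product, we may assume that $LO(Q)$ is infinite. By placing countably many actions side by side, we obtain a faithful action of $Q$ on an interval with the following property: for each finite subset of a positive cone of $Q$, some point is moved to the right by all of its elements. Use this action to embed $Q$ in $H$ as a group of constant elements supported in a box.

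Choose a pair $(U_1,w_1)$ as in Section \ref{s:frames} and a $0$--kit $F$ for it. By Lemma \ref{l:hull}, choose a countable rigid group $A_1$ which is adapted to $U_1$ and contains $Q$, $F$ and $w_1$. With $N_1=\langle F,r_1\rangle$ we obtain a $0$--frame. Enumerate the finite sets of words in $(F\cup\{r_1\})^{\pm1}$ as $S_1=\emptyset,S_2,S_3,\ldots$, and let $m_k$ be the total length of the words in $S_k$.

We construct $m_k$--frames $(A_k,U_k,w_k,N_k)$ and homomorphisms $M_k\to M_{k+1}$ inductively, fixing an enumeration of each $A_k$ as it appears. By part (1) of Proposition \ref{p:step}, the image of $S_k$ in $M_k$ can be written with at most $m_k$ occurrences of $r_k^{\pm1}$. If this image is positive in some ordered representation of the $k$th frame, take it to be $S$. Otherwise take $S=\emptyset$, noting that the retraction onto $A_k$ provides an ordered representation. Let $\Phi$ consist of the images in $A_k$ of the first $k$ elements of each of $A_1,\ldots,A_k$. Apply Proposition \ref{p:step} with $m'=m_{k+1}$.

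Let $M_\infty$ be the direct limit of the groups $M_k$. By the choice of the sets $\Phi$, the image of $N_1$ in $M_\infty$ contains every $A_k$. It also contains an element of each coset $K_kr_k$, so it is all of $M_\infty$. Thus $M_\infty$ is finitely generated.

The retractions $M_k\to A_k$ define a homomorphism from $M_\infty$ to a nonprincipal ultraproduct of the groups $A_k$. Let $G$ be its image. An ultraproduct of left--orderable groups is left--orderable, so $G$ is a finitely generated left--orderable group. Each $A_k$ embeds in all the later ones, and hence embeds in $G$. In particular $Q<G$, and every ordering of $G$ gives an ordered representation of every frame.

Consider a nonempty basic open subset of $LO(G)$. It consists of the orderings in which the image of some $S_k$ is positive. Any one of these is an ordered representation of the $k$th frame in which $S_k$ is positive, so we took $S$ to be the image of $S_k$ at that step. By part (3) of Proposition \ref{p:step}, every ordering of $G$ has a conjugate in the given open set. Hence the action is minimal.

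Next, let $S$ be a finite subset of a positive cone of $Q$. The points of $Y$ which are moved to the right by all elements of $S$ form a nonempty translation--invariant open set. Apply Lemma \ref{l:proj} to $A_1$ and any ordering of $G$. We obtain an $a\in A_1$ with $\pi(sa)>\pi(a)$ for all $s\in S$, so $S$ is positive in a conjugate ordering. The restriction map $LO(G)\to LO(Q)$ thus has dense image, and it is surjective by compactness.

In particular $LO(G)$ is infinite. An infinite compact space with a minimal action has no isolated points, so $LO(G)$ is a Cantor set.
\end{proof}

\section{Some final remarks}
\begin{proof}[Proof of Corollary \ref{c:many}]
There are continuum many isomorphism classes of finitely generated left--orderable groups (see \cite{HL}, for instance). Each of them embeds in a group as in Theorem \ref{t:main}, and a countable group has only countably many finitely generated subgroups.
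\end{proof}

The lexicographic construction also explains why examples cannot be found among many familiar classes of orderable groups.

\begin{prop}
Let $G$ be a nontrivial finitely generated left--orderable group which acts minimally on $LO(G)$. Then $G$ does not surject onto $\bZ$. In particular, $G$ is neither locally indicable nor amenable.
\end{prop}
\begin{proof}
Suppose that $\chi:G\to\bZ$ is surjective. The orderings in which every $g$ with $\chi(g)>0$ is positive form a closed invariant set. This set is nonempty, since any ordering of $\ker\chi$ extends lexicographically to such an ordering. It does not contain the opposite of any of its members, which contradicts minimality. The claim about amenability follows from the theorem of Morris \cite{Mo}.
\end{proof}

\end{document}
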